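\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{0-Concordance and torsion in the Alexander module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sunukjian's theorem that 2-knots in $S^4$ fall into infinitely many 0-concordance classes. A count of critical points and the exact sequence of a pair show that 0-concordance preserves the torsion subgroup of the Alexander module. For the 2-twist spin of the $(2,p)$-torus knot, this group is $\Z/p$.
\end{abstract}

\maketitle

\section{Introduction}

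Any two 2-knots, that is, smoothly embedded 2-spheres in $S^4$, are concordant \cite{Ke}. They are \emph{0-concordant} if the concordance can be chosen so that its regular level sets are unions of spheres. Melvin \cite{M} introduced this relation, showed that it preserves the diffeomorphism type of the Gluck twist, and asked whether every 2-knot is \emph{0-slice}, meaning 0-concordant to the unknot \cite[Problem 1.105(A)]{Ki}. Sunukjian \cite{S} answered with the following theorem, for which we give a short proof.

\begin{theorem}\label{main}
The 2-knots in $S^4$ fall into infinitely many 0-concordance classes. Indeed, no two of the 2-twist spins of the $(2,p)$-torus knots, $p=1,3,5,\dots$, are 0-concordant.
\end{theorem}

He also proved that a quasi-alternating knot with 0-slice 2-twist spin has signature zero. This is contained in the next statement, in which $\Sigma_2(J)$ is the double branched cover of a knot $J\subset S^3$.

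\begin{theorem}\label{twist}
If the 2-twist spins of $J$ and $J'$ are 0-concordant, then $H_1(\Sigma_2(J))\cong H_1(\Sigma_2(J'))$. In particular, a quasi-alternating knot with 0-slice 2-twist spin is unknotted.
\end{theorem}

The earlier proofs that there are infinitely many classes all begin by splitting a 0-concordance into two ribbon concordances \cite{S15}. Sunukjian then compares Heegaard Floer correction terms of Seifert hypersurfaces, and Dai and Miller \cite{DM} build a spin rational homology cobordism. The simplest of these proofs, and the closest to ours, is Joseph's \cite{J}. He shows by Fox calculus that a ribbon concordance multiplies the Alexander ideal by a principal ideal, and he separates examples in the ideal class monoid of $\Z[t^{\pm1}]$. His results already imply the last sentence of Theorem \ref{twist}.

Our proof needs no splitting, no group presentations and no ideals. The invariant is a single abelian group, the torsion subgroup of the first homology of the infinite cyclic cover, and it is carried across the whole concordance by the inclusion maps. The condition on level sets makes one boundary matrix square. Its determinant is $\pm1$ at $t=1$, so it is injective modulo every prime, and this prevents torsion from being created or destroyed. Section 2 recalls the two standard facts that we quote, and Section 3 contains the proof.

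The ingredients have precedents. The count in Lemma \ref{count} is also the first step of the splitting, as proved in \cite{DM,J}. The square matrix goes back to Gordon's work on ribbon concordance \cite{G}, and is the counterpart of the block of Fox derivatives in Joseph's Key Lemma. Friedl and Powell \cite{FP} obtain injections of classical Alexander modules from the vanishing of a relative $H_2$, as we do. Hitt \cite{H} showed that the torsion subgroup vanishes for ribbon 2-knots. Ogasa \cite{O} showed, using Seifert hypersurfaces, that it is unchanged by ribbon-moves; his theorem and the splitting should give another, longer, route to its 0-concordance invariance. We use none of these results.

\section{Basics about exteriors and twist spun knots}

Homology has integer coefficients, and $\tors G$ is the subgroup of elements of finite order in an abelian group $G$. The exterior $X$ of a 2-knot $K$ has $H_1(X)\cong\Z$, and so has an infinite cyclic cover $\wt X$. The \emph{Alexander module} of $K$ is $A(K)=H_1(\wt X)$. We regard it only as an abelian group, so the theorems hold whether or not knots are oriented.

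\subsection{Concordance exteriors}

A \emph{concordance} from $K_0$ to $K_1$ is a smooth submanifold $C\cong S^2\times I$ of $S^4\times I$ that meets each end $S^4\times\{i\}$ transversely in $K_i\times\{i\}$. As usual, the height function $h\colon C\to I$ is required to be Morse. It is a \emph{0-concordance} if every regular level set of $h$ is a disjoint union of 2-spheres.

Let $W$ be the exterior of $C$, and let $X_i\subset W$ be the exterior of $K_i$. The space $S^4\times I$, the tubular neighborhood of $C$, and its circle bundle each deformation retract to either of their ends. The Mayer--Vietoris sequence therefore gives
\begin{equation}\label{acyclic}
H_*(W,X_i)=0 \qquad (i=0,1).
\end{equation}
In particular $H_1(X_i)\to H_1(W)$ is an isomorphism, so the infinite cyclic cover $\wt W$ of $W$ restricts to $\wt X_i$ over $X_i$.

We use the standard handle decomposition of an exterior (see \cite[Section 6.2]{GS}), which exists for every concordance.

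\begin{prop}\label{handles}
The exterior $W$ is obtained from $X_0\times I$ by attaching one $(k+1)$-handle for each critical point of $h$ of index $k$.
\end{prop}

\subsection{Twist spun knots}

Write $S_2(J)$ for the 2-twist spin of a knot $J\subset S^3$.

\begin{prop}[Zeeman \cite{Z}]\label{zeeman}
The exterior of $S_2(J)$ is a fiber bundle over $S^1$ whose fiber $F$ is $\Sigma_2(J)$ with an open ball removed.
\end{prop}

The infinite cyclic cover of this bundle is $F\times\mathbb{R}$. Since $H_1(\Sigma_2(J))$ is finite, of order $\det J$, it follows that
\begin{equation}\label{spin}
\tors A(S_2(J))\cong H_1(\Sigma_2(J)).
\end{equation}

\section{Proofs of Theorems 1 and 2}

The condition on level sets is used only in the following lemma.

\begin{lemma}\label{count}
A 0-concordance has equally many critical points of index 0 and of index 1.
\end{lemma}

\begin{proof}
For a regular value $s$, put $C_s=h^{-1}[0,s]$. Both $C$ and the level set $h^{-1}(s)$ have $H_1=0$, so $H_1(C_s)=0$ by the Mayer--Vietoris sequence.

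Let $a<b$ be regular values with one critical value between them, and suppose that this level has $m_k$ critical points of index $k$. Then $H_k(C_b,C_a)\cong\Z^{m_k}$. Since $H_1(C_b)=0$, the exact sequence of the pair ends with
\[
0\to \Z^{m_1}\to H_0(C_a)\to H_0(C_b)\to \Z^{m_0}\to 0 .
\]
So the number of components of $C_s$ changes by $m_0-m_1$ across this level. These changes sum to zero, because $C_0=K_0$ and $C_1=C$ are both connected.
\end{proof}

\begin{theorem}\label{invariance}
If $K_0$ and $K_1$ are 0-concordant, then $\tors A(K_0)\cong\tors A(K_1)$.
\end{theorem}

\begin{proof}
Let $W$ be the exterior of a 0-concordance, and put $\Lambda=\Z[t^{\pm1}]$, where $t$ generates the deck group of $\wt W$. By Proposition \ref{handles} and Lemma \ref{count}, the pair $(W,X_0)$ has no 0-handles and has the same number $n$ of 1-handles and 2-handles. The cellular chain complex of $(\wt W,\wt X_0)$ thus ends, in degrees $2$, $1$ and $0$, with
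\[
\Lambda^n\xrightarrow{\ D\ }\Lambda^n\longrightarrow 0 .
\]
Setting $t=1$ gives the chain complex of $(W,X_0)$. By \eqref{acyclic}, the square integer matrix $D(1)$ is surjective, so $\det D(1)=\pm1$. Hence $\det D$ is nonzero in $\Lambda$, and also in $\Lambda/p\Lambda=\mathbb{F}_p[t^{\pm1}]$ for every prime $p$. These rings are domains, so $D$ is injective and remains injective modulo every prime.

As $D$ is injective, $H_2(\wt W,\wt X_0)=0$, and the exact sequence of the pair reads
\[
0\to A(K_0)\to H_1(\wt W)\to\coker D .
\]
The group $\coker D$ has no element of prime order $p$. Indeed, if $px=Dy$ with $x,y\in\Lambda^n$, then injectivity modulo $p$ gives $y=py'$, and so $x=Dy'$. Every torsion element of $H_1(\wt W)$ therefore lies in the subgroup $A(K_0)$, which proves that
\[
\tors A(K_0)\cong\tors H_1(\wt W).
\]
Turned upside down, the concordance is a 0-concordance from $K_1$ to $K_0$ with the same exterior. So $\tors A(K_1)\cong\tors H_1(\wt W)$ as well.
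\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The double branched cover of the $(2,p)$-torus knot is the lens space $L(p,1)$. By \eqref{spin}, its 2-twist spin has $\tors A\cong\Z/p$. These groups are distinct for distinct $p$, so Theorem \ref{invariance} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twist}]
The first statement follows from Theorem \ref{invariance} and \eqref{spin}. Since the unknotted 2-sphere has $A=0$, they also show that $\det J=1$ whenever $S_2(J)$ is 0-slice. By the recursive definition of quasi-alternating links \cite{OS}, the determinant of any such link other than the unknot is a sum of two positive integers. A quasi-alternating knot of determinant one is therefore the unknot.
\end{proof}

\begin{remark}
The Alexander module of a connected sum is the direct sum of the Alexander modules. A connected sum containing $a_p$ copies of the 2-twist spun $(2,p)$-torus knot, for finitely many odd primes $p$, thus has $\tors A\cong\bigoplus_p(\Z/p)^{a_p}$, and this group determines the numbers $a_p$. This recovers the result of \cite{DM,J} that the 0-concordance monoid contains a free commutative monoid of infinite rank. On the other hand, correction terms detect examples that our invariant does not: the 5-twist spun trefoil has $A=0$, yet it is not 0-slice \cite{S}.
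\end{remark}

\begin{thebibliography}{99}

\bibitem{DM} I. Dai and M. Miller, \emph{The 0-concordance monoid admits an infinite linearly independent set}, arXiv:1907.07166.

\bibitem{FP} S. Friedl and M. Powell, \emph{Homotopy ribbon concordance and Alexander polynomials}, Arch. Math. \textbf{115} (2020), 717--725.

\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \emph{4-Manifolds and Kirby Calculus}, Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

\bibitem{G} C. McA. Gordon, \emph{Ribbon concordance of knots in the 3-sphere}, Math. Ann. \textbf{257} (1981), 157--170.

\bibitem{H} L. R. Hitt, \emph{Examples of higher-dimensional slice knots which are not ribbon knots}, Proc. Amer. Math. Soc. \textbf{77} (1979), 291--297.

\bibitem{J} J. Joseph, \emph{0-concordance of knotted surfaces and Alexander ideals}, arXiv:1911.13112.

\bibitem{Ke} M. A. Kervaire, \emph{Les n\oe uds de dimensions sup\'erieures}, Bull. Soc. Math. France \textbf{93} (1965), 225--271.

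\bibitem{Ki} R. Kirby (ed.), \emph{Problems in low-dimensional topology}, in Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 35--473.

\bibitem{M} P. Melvin, \emph{Blowing up and down in 4-manifolds}, Ph.D. thesis, University of California, Berkeley, 1977.

\bibitem{O} E. Ogasa, \emph{Ribbon-moves of 2-knots: the Farber-Levine pairing and the Atiyah-Patodi-Singer-Casson-Gordon-Ruberman $\widetilde\eta$-invariants of 2-knots}, arXiv:math/0004007.

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005), 1--33.

\bibitem{S15} N. Sunukjian, \emph{Surfaces in 4-manifolds: concordance, isotopy, and surgery}, Int. Math. Res. Not. (2015), 7950--7978.

\bibitem{S} N. Sunukjian, \emph{0-Concordance of 2-knots}, arXiv:1907.06524.

\bibitem{Z} E. C. Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. \textbf{115} (1965), 471--495.

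\end{thebibliography}

\end{document}
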